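\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\varep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Local Proof of the Uniform $L^p$ Estimates \\ for Periodic Systems of Maxwell's Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Shen and Song for $u_\varep$ and $\nabla\times u_\varep$
in $L^p(\Omega)$, $1<p\le\infty$, where $u_\varep$ solves a system of Maxwell's type with
rapidly oscillating periodic coefficients in a $C^{1,\alpha}$ domain.
The whole range of $p$ is derived from one local $L^2$ comparison with gradients of solutions of
homogeneous scalar equations. No condition on the topology of $\Omega$ is needed.
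\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\br^3$ is a bounded domain of class $C^{1,\alpha}$, $0<\alpha<1$,
with exterior unit normal $n$ and surface measure $\sigma$.
We call a real $3\times3$ matrix $M(y)$ \emph{admissible} if it is H\"older continuous on $\br^3$ and,
for some $\mu>0$,
\begin{equation}\label{admissible}
\mu|\xi|^2\le M(y)\xi\cdot\xi\le\mu^{-1}|\xi|^2,\qquad M(y+z)=M(y)
\end{equation}
whenever $y,\xi\in\br^3$ and $z\in\mathbb{Z}^3$.
Such a matrix is bounded, and its inverse and transpose are again admissible.
Fix two admissible matrices $A$ and $B$, and for $\varep>0$ write $A_\varep(x)=A(x/\varep)$ and
$B_\varep(x)=B(x/\varep)$. Our subject is the problem
\begin{equation}\label{BVP}
\left\{
\begin{aligned}
\nabla\times(A_\varep\nabla\times u_\varep)+B_\varep u_\varep&=F+\nabla\times G&\quad&\text{in }\Omega,\\
n\times u_\varep&=f&\quad&\text{on }\partial\Omega.
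\end{aligned}
\right.
\end{equation}
Solutions are sought in the space $V^p(\Omega)$ of vector fields with finite norm
$$
\|u\|_{V^p(\Omega)}=\|u\|_{L^p(\Omega)}+\|\nabla\times u\|_{L^p(\Omega)}.
$$
The subspace on which $n\times u=0$ is denoted by $V^p_0(\Omega)$.
When $f=0$ and $F,G\in L^2(\Omega;\br^3)$, the Lax--Milgram theorem provides exactly one solution
in $V^2_0(\Omega)$, and
\begin{equation}\label{energy}
\|u_\varep\|_{V^2(\Omega)}\le C\big\{\|F\|_{L^2(\Omega)}+\|G\|_{L^2(\Omega)}\big\}.
\end{equation}
For a tangential field $f$ on $\partial\Omega$ (that is, $n\cdot f=0$), the surface divergence is given by
\begin{equation}\label{surface}
\langle\Div f,\varphi\rangle=-\int_{\partial\Omega}f\cdot\nabla\varphi\,d\sigma,
\qquad\varphi\in C^\infty(\br^3).
\end{equation}
We prove the following two extensions of (\ref{energy}).

\begin{thm}\label{theorem-A}
Let $A,B$ be admissible and $1<p<\infty$.
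Suppose that $F,G\in L^p(\Omega;\br^3)$ and that $f\in L^p(\partial\Omega;\br^3)$ is tangential, with
$\Div f\in W^{-\frac1p,p}(\partial\Omega)$.
Then (\ref{BVP}) has exactly one solution $u_\varep\in V^p(\Omega)$, and
\begin{equation}\label{L-p}
\|u_\varep\|_{V^p(\Omega)}\le C\Big\{\|F\|_{L^p(\Omega)}+\|G\|_{L^p(\Omega)}
+\|f\|_{L^p(\partial\Omega)}+\|\Div f\|_{W^{-\frac1p,p}(\partial\Omega)}\Big\},
\end{equation}
with $C$ depending only on $p$, $A$, $B$ and $\Omega$.
\end{thm}

\begin{thm}\label{theorem-B}
Let $A,B$ be admissible and $\gamma>0$.
Suppose that $F,G\in C^\gamma(\Omega;\br^3)$ and that $f\in C^\gamma(\partial\Omega;\br^3)$ is tangential, with
$\Div f\in C^\gamma(\partial\Omega)$.
Then the solution $u_\varep\in V^2(\Omega)$ of (\ref{BVP}) belongs to $V^\infty(\Omega)$, and
\begin{equation}\label{L-infty}
\|u_\varep\|_{V^\infty(\Omega)}\le C\Big\{\|F\|_{C^\gamma(\Omega)}+\|G\|_{C^\gamma(\Omega)}
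+\|f\|_{C^\gamma(\partial\Omega)}+\|\Div f\|_{C^\gamma(\partial\Omega)}\Big\},
\end{equation}
with $C$ depending only on $\gamma$, $A$, $B$ and $\Omega$.
\end{thm}

These theorems are due to Shen and Song \cite{SS}, who assumed in addition that $\Omega$ is simply
connected, that $\partial\Omega$ is connected and, in Theorem \ref{theorem-B}, that $A$ is symmetric.
Behind them lies the uniform Lipschitz estimate for the scalar equation $\dv(M(x/\varep)\nabla w)=0$.
That estimate was proved by Avellaneda and Lin \cite{AL} in the interior and for the Dirichlet condition.
For the Neumann condition it was proved by Kenig, Lin and Shen \cite{KLS} when $M$ is symmetric, and later
by Armstrong and Shen \cite{AS} in general.

Shen and Song observed that $u_\varep$ is governed by a scalar Dirichlet problem with matrix $B_\varep$,
and $A_\varep\nabla\times u_\varep$ by a scalar Neumann problem with matrix $A_\varep^{-1}$.
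They make this reduction globally, by means of $W^{1,p}$ vector potentials, which they construct from singular
integrals and the $L^p$ Neumann theory of \cite{FMM}.
The resulting scalar equations have oscillating right-hand sides. These are treated with the uniform $W^{1,p}$
theory and, for $p=\infty$, with bounds for Green functions, Neumann functions and Dirichlet correctors.
The exponent is raised by a Sobolev bootstrap, and the boundary datum is lifted by a theorem from \cite{MMP}.
We know of no other proof of the two theorems.
Alberti \cite{Alberti} gave a short argument of the same global kind for fixed H\"older coefficients in
$C^{1,1}$ domains. It uses the $W^{1,p}$ div-curl inequality and Schauder estimates, and its constants
are not uniform in $\varep$.

We keep the observation of Shen and Song, but use it only on small balls and only in $L^2$.
On a ball of radius $r$, a vector field differs from a gradient by at most $Cr$ times its curl,
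as one sees by integrating along line segments.
Together with the Lax--Milgram theorem, this shows that
$(u_\varep,A_\varep\nabla\times u_\varep)$ is close to a pair $(\nabla w,\nabla z)$,
where $w$ and $z$ solve \emph{homogeneous} scalar equations (Lemma \ref{comparison}).
Applying this lemma on a Vitali covering gives Theorem \ref{theorem-A}.
Applying it on concentric balls gives Theorem \ref{theorem-B}.
The scalar Lipschitz estimate is thus the only regularity theorem that we quote, and none of the tools
listed in the previous paragraph is needed.
The topological hypotheses disappear because the argument is local.
The removal of symmetry is owed entirely to \cite{AS}; for the statements as given in \cite{SS},
the results of \cite{AL,KLS} suffice (see Remark \ref{remark-symmetry}).

The two ways of exploiting a local comparison are well known.
The first goes back to Caffarelli and Peral \cite{CP} and was developed by Shen (see \cite{Shen-book});
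we use the stopping-time form of Acerbi and Mingione \cite{AM}.
The second is the telescoping argument from perturbation proofs of Schauder estimates, as in \cite{Wang}.
For equations of differential forms with Dini or BMO coefficients, outside homogenization,
local comparison arguments appear in \cite{Sil,LOP}.

Section 2 contains two elementary lemmas on the curl operator.
Section 3 states the scalar estimate and proves the comparison lemma.
Theorems \ref{theorem-A} and \ref{theorem-B} are deduced in Sections 4 and 5.
Constants $C$ never depend on $\varep$, on the data, or on the ball under consideration.

\section{Some preliminaries}

We write $D(x,r)$ for the open ball, $\Omega(x,r)=\Omega\cap D(x,r)$, and
$$
[v]_{x,r}=\bigg(\frac1{|D(x,r)|}\int_{\Omega(x,r)}|v|^2\bigg)^{1/2}.
$$
A tilde denotes extension by zero outside $\Omega$.
For $v\in V^p(\Omega)$ the condition $n\times v=f$ is defined by Green's formula, which says that
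\begin{equation}\label{trace}
\nabla\times\widetilde v=\widetilde{\nabla\times v}-f\sigma
\qquad\text{as distributions on }\br^3.
\end{equation}
We use the standard facts that, for $1<p<\infty$, restrictions of smooth fields on $\br^3$ are dense in
$V^p(\Omega)$, and $C_0^\infty(\Omega;\br^3)$ is dense in $V_0^p(\Omega)$.

Since $\Omega$ is $C^1$, there is $r_0\in(0,1)$ with the following property.
Every boundary point is the origin of a system of coordinates $y=(y',y_3)$, obtained by a translation and
a rotation, in which
\begin{equation}\label{chart}
\Omega(0,5r_0)=\{y\in D(0,5r_0):\ y_3>\psi(y')\},\qquad\psi(0)=0,\quad|\nabla\psi|\le\tfrac14.
\end{equation}
In these coordinates, and for a compactly supported distribution $S$, let
$$
IS(y)=\int_{-\infty}^{y_3}S(y',t)\,dt.
$$
More precisely, $I$ is convolution with length measure on the half-line $\{te_3:t>0\}$.
It commutes with derivatives, and $I\partial_3S=S$. For a vector field $S$ we have
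$$
\partial_3S=\nabla S_3+(\nabla\times S)\times e_3=\nabla\times(S\times e_3)+(\dv S)e_3,
$$
and therefore
\begin{align}
S&=\nabla(IS_3)+I(\nabla\times S)\times e_3,\label{homotopy-1}\\
S&=\nabla\times(IS\times e_3)+I(\dv S)\,e_3.\label{homotopy-2}
\end{align}
Suppose that $S=\widetilde m+\ell\sigma$ has compact support in $D(0,5r_0)$, where $m\in L^p(\Omega)$ and
$\ell\in L^p(\partial\Omega)$. Then $IS$ is a function in $L^p_{\rm loc}(\br^3)$. It vanishes below the graph of $\psi$,
and above the graph
\begin{equation}\label{I-formula}
IS(y)=\int_{\psi(y')}^{y_3}\widetilde m(y',t)\,dt+\ell(y',\psi(y'))\sqrt{1+|\nabla\psi(y')|^2}.
\end{equation}

The first lemma is the classical Poincar\'e lemma, with an estimate.

\begin{lemma}\label{Poincare}
Let $v\in V^2(\Omega)$, $x\in\Omega$ and $0<r\le r_0$. Then
\begin{equation}\label{P-1}
\inf_{P\in H^1(\Omega)}[v-\nabla P]_{x,r}\le Cr[\nabla\times v]_{x,5r}.
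\end{equation}
If $n\times v\in L^\infty(\partial\Omega;\br^3)$, then also
\begin{equation}\label{P-2}
\inf_{P\in H_0^1(\Omega)}[v-\nabla P]_{x,r}
\le Cr[\nabla\times v]_{x,5r}+C\|n\times v\|_{L^\infty(\partial\Omega\cap D(x,5r))},
\end{equation}
where a norm over the empty set is zero.
\end{lemma}

\begin{proof}
By density it is enough to prove (\ref{P-1}) for $v\in C^\infty(\br^3;\br^3)$.
Let $E$ be a bounded open set, star-shaped about a point $y_0$. Put $y_t=y_0+t(y-y_0)$ and
$P(y)=\int_0^1v(y_t)\cdot(y-y_0)\,dt$. Differentiation gives
$$
v(y)-\nabla P(y)=\int_0^1t\,(\nabla\times v)(y_t)\times(y-y_0)\,dt.
$$
The map $y\mapsto y_t$ sends $E$ into $E$ and has Jacobian $t^3$.
Since $\int_0^1t\cdot t^{-3/2}\,dt=2$, Minkowski's inequality yields
\begin{equation}\label{star}
\|v-\nabla P\|_{L^2(E)}\le2\operatorname{diam}(E)\,\|\nabla\times v\|_{L^2(E)}.
\end{equation}

If $\operatorname{dist}(x,\partial\Omega)>r$, take $E=D(x,r)$ to obtain (\ref{P-1}).
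Multiplying $P$ by a function in $C_0^\infty(\Omega)$ that equals $1$ on $E$, we obtain (\ref{P-2}) as well.

If $\operatorname{dist}(x,\partial\Omega)\le r$, use the coordinates (\ref{chart}) at a boundary point
nearest to $x$, and take $E=\Omega(0,2r)$. Then $\Omega(x,r)\subset E\subset\Omega(x,5r)$.
The set $E$ is star-shaped about $re_3$, because for $y\in E$ and $0\le t\le1$,
$$
\psi(ty')\le t\psi(y')+\tfrac12(1-t)|y'|<ty_3+(1-t)r.
$$
So (\ref{P-1}) again follows from (\ref{star}).

To prove (\ref{P-2}) in this case, let $\chi\in C_0^\infty(D(0,5r))$ equal $1$ on $D(0,4r)$.
Apply (\ref{homotopy-1}) to $S=\chi\widetilde v$ and set $P=IS_3$.
For $y\in\Omega(0,3r)$, the vertical segment from $y$ down to the graph lies in $D(0,4r)$, where $\chi=1$.
Hence, by (\ref{trace}) and (\ref{I-formula}), the distribution $\widetilde v-\nabla P$ is a function in
$D(0,3r)$, which vanishes below the graph and satisfies
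$$
|v-\nabla P|(y)\le\int_{\psi(y')}^{y_3}|\nabla\times v|(y',t)\,dt
+2\|n\times v\|_{L^\infty(\partial\Omega\cap D(0,4r))}
$$
above it. As $D(0,4r)\subset D(x,5r)$, the Cauchy--Schwarz inequality bounds $[v-\nabla P]_{x,r}$ by the
right-hand side of (\ref{P-2}).
Moreover, $P\in H^1(D(0,3r))$ and $P=0$ below the graph.
Thus the product of $P$ with a function in $C_0^\infty(D(0,3r))$ that equals $1$ on $D(x,r)$ lies in $H_0^1(\Omega)$.
\end{proof}

The second lemma is known \cite[Theorem 11.6]{MMP}. The identity (\ref{homotopy-2}) gives a direct proof.

\begin{lemma}\label{lifting}
Let $p$ and $f$ be as in Theorem \ref{theorem-A}. There is $v\in V^p(\Omega)$ with $n\times v=f$ and
$\|v\|_{V^p(\Omega)}\le CK$, where
$K=\|f\|_{L^p(\partial\Omega)}+\|\Div f\|_{W^{-\frac1p,p}(\partial\Omega)}$.
\end{lemma}

\begin{proof}
By the trace theorem, (\ref{surface}) defines a bounded functional on $W^{1,p'}(\Omega)$.
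Hence there are $J\in L^p(\Omega;\br^3)$ and $j\in L^p(\Omega)$, with norms at most $CK$, such that
$$
\int_{\partial\Omega}f\cdot\nabla\varphi\,d\sigma=\int_\Omega(J\cdot\nabla\varphi+j\varphi),
\qquad\varphi\in C^\infty(\br^3).
$$
In other words, $T=\widetilde J-f\sigma$ satisfies $\dv T=\widetilde j$ in $\br^3$.
In a chart (\ref{chart}), take $\chi,\zeta\in C_0^\infty(D(0,5r_0))$ with $\zeta=1$ on the support of $\chi$,
and let $v_\chi=\zeta\,I(\chi T)\times e_3$. By (\ref{homotopy-2}),
$$
\nabla\times v_\chi+\chi f\sigma
=\chi\widetilde J-\zeta\,I\big(\chi\widetilde j+\nabla\chi\cdot T\big)e_3
+\nabla\zeta\times\big(I(\chi T)\times e_3\big).
$$
By (\ref{I-formula}), both $v_\chi$ and the right-hand side are functions that vanish outside $\Omega$ and
have $L^p$ norm at most $CK$.
Sum over a finite family of such $\chi$ with $\sum\chi=1$ on $\partial\Omega$, and compare with (\ref{trace}).
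\end{proof}

\section{Comparison with scalar elliptic equations}

We first state the result that we take from the literature.

\begin{thm}[\cite{AL,KLS,AS}]\label{scalar}
Let $M$ be admissible and $0<\gamma<\alpha$. After decreasing $r_0=r_0(\Omega)$ if necessary,
the following holds for all $\varep>0$, $x\in\Omega$ and $0<r\le r_0$.
Suppose that $w\in H^1(\Omega)$ and $\dv(M(y/\varep)\nabla w)=0$ in $\Omega(x,r)$.
If $w(y)=c\cdot y$ on $\partial\Omega\cap D(x,r)$ for some $c\in\br^3$, then
$$
\|\nabla w\|_{L^\infty(\Omega(x,r/2))}\le C\big\{[\nabla w]_{x,r}+|c|\big\}.
$$
If instead $n\cdot M(y/\varep)\nabla w=g$ on $\partial\Omega\cap D(x,r)$ for some $g\in C^\gamma(\partial\Omega)$, then
$$
\|\nabla w\|_{L^\infty(\Omega(x,r/2))}\le C\big\{[\nabla w]_{x,r}+\|g\|_{C^\gamma(\partial\Omega)}\big\}.
$$
The constant $C$ depends only on $M$, $\gamma$ and $\Omega$.
\end{thm}

Both boundary estimates can be found in Sections 7 and 8 of the arXiv version of \cite{AS}; see also
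\cite{Shen-book}. They are usually stated in neighborhoods of boundary points.
The form above follows by applying, near each $y\in\Omega(x,r/2)$, the interior estimate if
$\operatorname{dist}(y,\partial\Omega)$ exceeds a small multiple of $r$, and the boundary estimate
at a nearest boundary point otherwise.

Let $\mathcal H_{x,r}(c,g)$ be the set of pairs $W=(\nabla w,\nabla z)$ with $w,z\in H^1(\Omega)$ and
\begin{equation}\label{class}
\left\{
\begin{aligned}
&\dv(B_\varep\nabla w)=\dv(A_\varep^{-1}\nabla z)=0&\quad&\text{in }\Omega(x,r),\\
&w=c\cdot y,\qquad n\cdot A_\varep^{-1}\nabla z=g&\quad&\text{on }\partial\Omega\cap D(x,r).
\end{aligned}
\right.
\end{equation}
By Theorem \ref{scalar} with $M=B$ and $M=A^{-1}$, every such pair satisfies
\begin{equation}\label{Lip}
\|W\|_{L^\infty(\Omega(x,r/2))}\le C\big\{[W]_{x,r}+|c|+\|g\|_{C^\gamma(\partial\Omega)}\big\}.
\end{equation}

The next lemma is the main step. Its proof uses only the boundedness and ellipticity of $A$ and $B$.
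From now on we write
$$
u=u_\varep,\qquad U=(u,\,A_\varep\nabla\times u),
$$
so that $|U|$ is comparable to $|u|+|\nabla\times u|$.

\begin{lemma}\label{comparison}
Let $u\in V^2(\Omega)$ solve (\ref{BVP}), where $F,G\in L^2(\Omega;\br^3)$, $f$ is bounded and tangential,
and $g=-\Div f\in C^\gamma(\partial\Omega)$. Then for $x\in\Omega$, $0<r\le r_0$ and $a,b,c\in\br^3$,
\begin{equation}\label{comparison-estimate}
\begin{aligned}
\inf_{W\in\mathcal H_{x,r}(c,g)}[U-W]_{x,r}
\le C\Big\{&r[U]_{x,5r}+r[F]_{x,5r}+[F-a]_{x,r}+[G-b]_{x,r}\\
&+\|f-n\times c\|_{L^\infty(\partial\Omega\cap D(x,5r))}\Big\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Testing the system (\ref{BVP}) and the identity (\ref{trace}) with gradients, we find
\begin{align}
\int_\Omega(B_\varep u-F+a)\cdot\nabla\varphi&=0
&&\text{for }\varphi\in C_0^\infty(\Omega),\label{div-1}\\
\int_\Omega(\nabla\times u)\cdot\nabla\varphi&=\int_{\partial\Omega}g\varphi\,d\sigma
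&&\text{for }\varphi\in C_0^\infty(\br^3).\label{div-2}
\end{align}
Given $P\in H_0^1(\Omega)$ and $Q\in H^1(\Omega)$, put
$$
h=u-c-\nabla P,\qquad k=A_\varep\nabla\times u-b-\nabla Q.
$$
The Lax--Milgram theorem gives $\theta\in H_0^1(\Omega)$ and $\eta\in H^1(\Omega)$ such that
\begin{align*}
\int_\Omega B_\varep\nabla\theta\cdot\nabla\varphi
&=\int_{\Omega(x,r)}(B_\varep h-F+a)\cdot\nabla\varphi&&\text{for }\varphi\in H_0^1(\Omega),\\
\int_\Omega A_\varep^{-1}\nabla\eta\cdot\nabla\varphi
&=\int_{\Omega(x,r)}A_\varep^{-1}k\cdot\nabla\varphi&&\text{for }\varphi\in H^1(\Omega).
\end{align*}
Let $w=c\cdot y+P+\theta$ and $z=b\cdot y+Q+\eta$. Then
$$
\nabla w=u-h+\nabla\theta,\qquad\nabla z=A_\varep\nabla\times u-k+\nabla\eta.
$$
Taking $\varphi$ supported in $D(x,r)$ and using (\ref{div-1}) and (\ref{div-2}), we see that
$W=(\nabla w,\nabla z)$ belongs to $\mathcal H_{x,r}(c,g)$.
The choices $\varphi=\theta$ and $\varphi=\eta$ bound $\nabla\theta$ and $\nabla\eta$ in $L^2(\Omega)$, and give
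$$
[U-W]_{x,r}\le C\big\{[h]_{x,r}+[k]_{x,r}+[F-a]_{x,r}\big\}.
$$
It remains to take the infimum over $P$ and $Q$.
For $h$, apply (\ref{P-2}) to $u-c$, whose curl is $\nabla\times u$ and whose tangential trace is $f-n\times c$.
For $k$, write $k=(v-\nabla Q)+(G-b)$ with $v=A_\varep\nabla\times u-G$, and apply (\ref{P-1}) to $v$,
whose curl is $F-B_\varep u$.
\end{proof}

\section{$L^p$ estimates}

In this section Lemma \ref{comparison} is used with $f=0$ and $a=b=c=0$.

\begin{proof}[\bf Proof of Theorem \ref{theorem-A}]
Subtracting the field $v$ of Lemma \ref{lifting} from $u$ replaces $F$ and $G$ by $F-B_\varep v$ and
$G-A_\varep\nabla\times v$. We may therefore assume that $f=0$.
The case $p=2$ is then (\ref{energy}).

Let $p>2$. Uniqueness is inherited from $V^2_0(\Omega)$, so we only have to estimate the solution
$u\in V_0^2(\Omega)$. Let $0<\delta\le r_0/10$ be a number to be fixed later, and set
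$$
m=|F|+|G|,\qquad Z=\big(|U|^2+\delta^{-2}m^2\big)^{1/2},\qquad\Phi(t)=\int_{\{|U|>t\}}|U|^2.
$$
Constants depend on $\delta$ only where this is indicated. Fix
$$
\lambda>\lambda_0:=|D(0,\delta)|^{-1/2}\|Z\|_{L^2(\Omega)}.
$$
For almost every $x$ with $|U(x)|>\lambda$, the continuous function $r\mapsto[Z]_{x,r}$ exceeds $\lambda$
for small $r$ and is less than $\lambda$ for $r\ge\delta$. Take the largest $r$ at which it equals $\lambda$.
By Vitali's lemma there are countably many disjoint balls $D_i=D(x_i,\rho_i)$, with $x_i\in\Omega$ and $\rho_i<\delta$,
such that the balls $D(x_i,5\rho_i)$ cover almost all of $\{|U|>\lambda\}$ and
\begin{equation}\label{stopping}
[Z]_{x_i,\rho_i}=\lambda,\qquad[Z]_{x_i,r}\le\lambda\quad\text{for }r\ge\rho_i.
\end{equation}
In particular, $[U]_{x_i,r}\le\lambda$ and $[m]_{x_i,r}\le\delta\lambda$ for $r\ge\rho_i$.
Lemma \ref{comparison} with $r=10\rho_i$, followed by (\ref{Lip}), gives
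$W_i\in\mathcal H_{x_i,10\rho_i}(0,0)$ such that
\begin{equation}\label{W-i}
[U-W_i]_{x_i,10\rho_i}\le C\delta\lambda,\qquad|W_i|\le N\lambda\quad\text{in }\Omega(x_i,5\rho_i),
\end{equation}
where $N\ge1$ depends only on $A$, $B$ and $\Omega$.
At the points of $\Omega(x_i,5\rho_i)$ where $|U|>2N\lambda$, we have $|U|\le2|U-W_i|$. Hence
\begin{equation}\label{level-1}
\Phi(2N\lambda)\le C\delta^2\lambda^2\sum_i|D_i|.
\end{equation}
On the other hand, the equality in (\ref{stopping}) shows that
$$
\lambda^2|D_i|\le\int_{D_i\cap\{|U|>\lambda/2\}}|U|^2
+\delta^{-2}\int_{D_i\cap\{m>\delta\lambda/2\}}m^2+\frac12\lambda^2|D_i|.
$$
Absorb the last term, sum over $i$, and put $t=2N\lambda$. This gives
\begin{equation}\label{level-2}
\Phi(t)\le C\delta^2\,\Phi\Big(\frac t{4N}\Big)+C\int_{\{m>\delta t/(4N)\}}m^2
\qquad\text{for }t>2N\lambda_0.
\end{equation}
For smaller $t$ we use $\Phi(t)\le\|U\|^2_{L^2(\Omega)}$.
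Multiplying by $t^{p-3}$ and integrating over $(0,T)$, we obtain
$$
\begin{aligned}
\int_0^Tt^{p-3}\Phi(t)\,dt
&\le C\delta^2(4N)^{p-2}\int_0^Tt^{p-3}\Phi(t)\,dt\\
&\qquad+C_\delta\Big\{\|m\|^p_{L^p(\Omega)}+\lambda_0^{p-2}\|U\|^2_{L^2(\Omega)}\Big\}.
\end{aligned}
$$
The integral is finite because $p>2$ and $\Phi$ is bounded.
Fix $\delta$ so that $C\delta^2(4N)^{p-2}\le1/2$, absorb the first term on the right, and let $T\to\infty$.
The left-hand side tends to $\|U\|^p_{L^p(\Omega)}/(p-2)$, while
$\lambda_0+\|U\|_{L^2(\Omega)}\le C_\delta\|m\|_{L^p(\Omega)}$ by (\ref{energy}).
Thus $\|U\|_{L^p(\Omega)}\le C\|m\|_{L^p(\Omega)}$, which is (\ref{L-p}).

For $1<p<2$ we use duality, as in \cite{SS}. Let $u\in V_0^p(\Omega)$ be any solution.
Given $F_1,G_1\in L^{p'}(\Omega;\br^3)$, the case just proved provides a solution $v\in V_0^{p'}(\Omega)$
of the system with transposed matrices and data $F_1,G_1$.
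Testing each system with the solution of the other gives
$$
\int_\Omega(F_1\cdot u+G_1\cdot\nabla\times u)=\int_\Omega(F\cdot v+G\cdot\nabla\times v).
$$
The $V^{p'}$ bound for $v$ now implies (\ref{L-p}) for $u$, and in particular uniqueness.
Existence follows from this estimate by approximating $F$ and $G$ in $L^p$ by fields in $L^2$.
\end{proof}

\begin{remark}\label{remark-symmetry}
{\rm
The result of \cite{AS} is used only when $A$ is not symmetric, and in Theorem \ref{theorem-A} it can be avoided.
Fix $s>p>2$. The reverse H\"older inequality for the Neumann condition in \cite[Section 1]{KLS} needs no symmetry.
With \cite{AL}, it gives $\int_{\Omega(x_i,5\rho_i)}|W_i|^s\le C\lambda^s|D_i|$
in place of the pointwise bound in (\ref{W-i}). For any $N\ge1$ we have
$$
|U|^2\le4|U-W_i|^2+4(N\lambda)^{2-s}|W_i|^s\qquad\text{where }|U|>2N\lambda.
$$
So (\ref{level-1}) holds with $\delta^2+N^{2-s}$ in place of $\delta^2$.
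The factor to be absorbed becomes $C(\delta^2+N^{2-s})(4N)^{p-2}$, and it suffices to choose first $N$ large
and then $\delta$ small.
}
\end{remark}

\section{Proof of Theorem \ref{theorem-B}}

By decreasing $\gamma$ we may assume that $\gamma<\min(\alpha,1/4)$.
By linearity we may assume that the sum in braces in (\ref{L-infty}) is at most $1$.
Theorem \ref{theorem-A} gives $\|U\|_{L^4(\Omega)}\le C$. Hence, by H\"older's inequality,
\begin{equation}\label{Morrey}
r[U]_{x,5r}\le Cr^{1/4}\le Cr^\gamma\qquad\text{for }x\in\Omega,\ 0<r\le r_0.
\end{equation}

Fix $x\in\Omega$, let $\bar x$ be a nearest point of $\partial\Omega$, and choose
$$
a=F(x),\qquad b=G(x),\qquad c=f(\bar x)\times n(\bar x).
$$
Since $f$ is tangential, the function $f-n\times c$ vanishes at $\bar x$, and its norm in
$C^\gamma(\partial\Omega)$ is at most $C$.
Every point of $\partial\Omega\cap D(x,5r)$ is within $10r$ of $\bar x$, so $|f-n\times c|\le Cr^\gamma$ on this set.
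In view of (\ref{Morrey}), the right-hand side of (\ref{comparison-estimate}) is therefore at most $Cr^\gamma$.
For $r_k=2^{-k}r_0$, $k\ge0$, we obtain $W_k\in\mathcal H_{x,r_k}(c,-\Div f)$ such that
\begin{equation}\label{W-k}
[U-W_k]_{x,r_k}\le Cr_k^\gamma.
\end{equation}

By (\ref{Lip}), $|W_0|\le C$ in $\Omega(x,r_1)$.
The boundary data do not depend on $k$, so $W_k-W_{k-1}\in\mathcal H_{x,r_k}(0,0)$ for $k\ge1$.
Thus (\ref{Lip}) and (\ref{W-k}) give
$$
\|W_k-W_{k-1}\|_{L^\infty(\Omega(x,r_{k+1}))}\le C[W_k-W_{k-1}]_{x,r_k}\le Cr_k^\gamma.
$$
Summing a geometric series, we find that $|W_k|\le C$ in $\Omega(x,r_{k+1})$, with $C$ independent of $k$ and $x$.
Using (\ref{W-k}) once more, we get $[U]_{x,r_{k+1}}\le C$ for all $k$.
By the Lebesgue differentiation theorem, $|U|\le C$ almost everywhere in $\Omega$, which is (\ref{L-infty}).
\qed

\end{document}
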